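\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\lleg}[2]{\left[\frac{#1}{#2}\right]}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
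\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[The $4$-rank density formula for $\CT_2$]{A short proof of the $4$-rank density formula for abelian $2$-ramification torsion modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CT_2(F)$ be the torsion module of abelian $2$-ramification theory attached to a number field $F$. Li, Ouyang and Xu found the limiting distribution of its $4$-rank over imaginary quadratic fields with $t$ ramified primes, as $t\to\infty$. We give a short proof of their theorem from classical results. First, two applications of Hilbert's Theorem 90 express the $4$-rank through a count of divisors. Next, we compute exactly the probability that a given subspace lies in the kernel of the resulting matrix, and obtain the density from an identity of Euler. Gerth's theorem on class groups is not used. Finally, we show that the density exists for each fixed $t$, a point which the original argument leaves aside.
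\end{abstract}

\maketitle

\section{Introduction and main results}

Let $F$ be a number field, and consider the largest abelian pro-$2$ extension of $F$ in which only primes above $2$ ramify. Its Galois group is finitely generated over $\BZ_2$, and we write $\CT_2(F)$ for the torsion subgroup; see \cite{Gra03} for the general theory. When $F$ is quadratic, the $2$-rank of $\CT_2(F)$ is given by genus theory and grows with the number of ramified primes. The first rank that can have a limiting distribution is therefore the $4$-rank, defined for a finite abelian group $A$ by $\rk_4A=\dim_{\BF_2}2A/4A$.

Our purpose is to give a simpler proof of the following theorem of Li, Ouyang and Xu \cite[Theorem 1.1]{LOX}. Throughout, $\eta_s=\prod_{i=1}^s(1-2^{-i})$ for $0\le s\le\infty$.

\begin{thm}[Density formula]\label{thm:main}
Let $N_{t;x}$ be the set of squarefree positive integers $m\le x$ for which $\BQ(\sqrt{-m})$ has exactly $t$ ramified primes, and let $T^r_{t;x}$ be the subset on which $\rk_4\CT_2(\BQ(\sqrt{-m}))=r$. For every $r\ge0$ the following iterated limit exists, and
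\begin{equation}\label{eq:main}
\lim_{t\to\infty}\lim_{x\to\infty}\frac{\#T^r_{t;x}}{\#N_{t;x}}
=\frac{\eta_\infty}{2^{r(r+1)}\eta_r\eta_{r+1}}.
\end{equation}
\end{thm}

\begin{remark}
Densities of this kind were computed earlier by Gerth \cite{Ger84} for narrow class groups and by Yue--Yu \cite{YY04} for tame kernels.
\end{remark}

The proof in \cite{LOX} starts from the $2$-rank formula. It constructs generators for $\CT_2(F)[2]$ and for the Kummer radical of the quadratic extensions unramified outside $2$, and forms the matrix of Artin symbols between them. A case analysis modulo $8$ reduces this to the classical R\'edei matrix with one more column. The density is then deduced from an equidistribution lemma of \cite{YY04} and from Gerth's density theorem, which rests on an analysis of Markov processes.

We use none of these results. The algebraic part is replaced by the following statement, which we prove by a direct bijection with no case distinction on $m$.

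\begin{thm}[Rank formula]\label{thm:rank}
Let $m>0$ be squarefree, let $F=\BQ(\sqrt{-m})$, and put
\[
D(m)=\{d>0:\ d\mid m,\ \ d\equiv1\ (\mathrm{mod}\ 8),\ \ d\text{ is a norm from }F\}.
\]
If $m$ has a prime factor congruent to $\pm3$ modulo $8$, then $2^{\rk_4\CT_2(F)}=\#D(m)$.
\end{thm}

\begin{remark}
This is a divisor form of \cite[Theorem 2.10]{LOX}, which covers the same fields. For example, $73$ is the norm of $(73+3\sqrt{-219})/10$, so $D(219)=\{1,73\}$ and the $4$-rank is $1$.
\end{remark}

For odd $m$, the set $D(m)$ is the kernel $K$ of a matrix of Legendre symbols. Three more steps give the density:
\begin{itemize}
\item (Proposition~\ref{prop:equi}) The symbols are equidistributed. This needs only the Cauchy--Schwarz inequality and classical counts of primes and almost primes.
\item (Proposition~\ref{prop:exact}) There is an exact formula for the probability that $K$ contains a given subspace.
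\item (Proposition~\ref{prop:limit}) Inclusion--exclusion turns this formula into a series of Euler, whose sum is the right side of \eqref{eq:main}.
\end{itemize}

Several of the ideas have earlier sources. The proof of Theorem~\ref{thm:rank} is modelled on the classical treatment of ambiguous classes and of the principal genus. The equidistribution statement is essentially that of \cite{Ger84,YY04}. The bilinear estimate by which we prove it goes back to Heilbronn \cite{Hei58}, and estimates of this type are used for the same purpose in \cite{HB94,FK07,Kan13}. Gerth's random matrix theorem has been reproved by Koymans--Pagano \cite{KP20}, with an ergodic theorem, and by Gorokhovsky--Liu \cite{GL26}, who estimate the probability that the matrix vanishes on a subspace. Xu--Zhu \cite{XZ26} treat bordered R\'edei matrices by a truncated inversion of Gaussian binomial moments. Our last two steps are closest to \cite{GL26,XZ26}. Those papers fix the failure of symmetry of the matrix, assume that it has large rank, and obtain error terms, which we do not seek. We average over the residues of the primes modulo $8$ from the start. This gives the exact formula, and with it a bound good enough to invert by dominated convergence.

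The fields excluded from Theorem~\ref{thm:rank} form a proportion $2^{-t}$ of the family, and the argument of \cite{LOX} discards them. It thus yields \eqref{eq:main} with the inner limit read as either an upper or a lower limit. Section~\ref{sec:main} is a complete proof of that statement. Section~\ref{sec:exc} adds that the inner limit exists, so that Theorem~\ref{thm:main} holds exactly as written.

\section{The rank formula and the density formula}\label{sec:main}

\subsection{Notations}
(1) The integer $m$ is positive and squarefree, and $F=\BQ(\sqrt{-m})$. A bar denotes the action of the nontrivial automorphism of $F$, and $Ny=y\bar y$. For an odd prime $p$ we put $p^*=(-1)^{(p-1)/2}p$. Legendre symbols in square brackets take their values in $\BF_2$.

(2) Elements of $\BF_2^t$ are column vectors, $v\cdot w$ is the standard scalar product, and $\one=(1,\dots,1)^T$. Let $\CS_t$ be the set of triples $(\eps,\delta,R)$, with $\eps,\delta\in\BF_2^t$ and $R\in M_t(\BF_2)$, such that
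\begin{equation}\label{eq:S}
R\one=0,\qquad R+R^T=\eps\eps^T+\diag(\eps).
\end{equation}
The entries $\eps_i$, $\delta_i$ and $R_{ij}$ $(i<j)$ can be chosen freely, and they determine the triple. The \emph{kernel} of a triple is
\[
K=\{v\in\BF_2^t:\ Rv=0,\ \ \eps\cdot v=\delta\cdot v=0\}.
\]
By quadratic reciprocity, distinct odd primes $p_1,\dots,p_t$ define a triple in $\CS_t$ through
\[
\eps_i=\lleg{-1}{p_i},\qquad \delta_i=\lleg{2}{p_i},\qquad R_{ij}=\lleg{p_j}{p_i}\quad(i\ne j).
\]

(3) For $x\ge1$, let $\Pi_t(x)$ be the number of ordered $t$-tuples of primes with product at most $x$; thus $\Pi_0(x)=1$. Let $P_t(x)$ be the set of such tuples whose entries are odd and distinct. By a theorem of Landau \cite[Theorem 437]{HW}, the number of integers up to $x$ that are products of $t$ primes is asymptotic to $x(\log\log x)^{t-1}/((t-1)!\log x)$, whether or not the primes are required to be distinct. At most $t\,\Pi_{t-1}(x)$ tuples contain the prime $2$. Hence, for fixed $t\ge1$,
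\begin{equation}\label{eq:landau}
\#P_t(x)\sim\Pi_t(x)\sim\frac{t\,x(\log\log x)^{t-1}}{\log x},\qquad \Pi_{t-1}(x)=o(\Pi_t(x)).
\end{equation}

\subsection{The rank formula}
Let $I$ be the group of fractional ideals of $\CO_F[\frac12]$, and put
\[
J=I\times(F\otimes\BQ_2)^\times .
\]
This is the id\`ele group of $F$ modulo $\mathbb C^\times$ and the local units at the odd primes. We regard $F^\times$ as a subgroup of $J$ by $\alpha\mapsto((\alpha),\alpha)$; it is discrete because $\CO_F^\times$ is finite. Write $\hat y$ for the class of $y\in J$ in $\CA_F=J/F^\times$. Class field theory identifies $\CA_F$ with the Galois group of the maximal abelian extension of $F$ unramified outside $2$. So $\CT_2(F)$ is the $2$-power torsion of $\CA_F$, and
\begin{equation}\label{eq:H}
2^{\rk_4\CT_2(F)}=\#H,\qquad\text{where } H=\{a^2:\ a\in\CA_F,\ a^4=1\}.
\end{equation}
Let $\Gamma=\{(1,u):u\in1+4\BZ_2\}$, a torsion-free subgroup of $J$.

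\begin{lem}\label{lem:J}
$(1)$ We have $N(J)\subset\BQ^\times\Gamma$ and $\BQ^\times\cap\Gamma=1$.

$(2)$ If $z\in J$ and $Nz=1$, then $z=y/\bar y$ for some $y\in J$.

$(3)$ If $m$ has a prime factor $p\equiv\pm3\pmod 8$, then $\Gamma\subset\BQ^\times J^2$.
\end{lem}

\begin{proof}
(1) A norm has the form $((n),u)$ with $n\in\BQ^\times$ and $u\in\BQ_2^\times$. The rational numbers generating the unit ideal are the $\pm2^i$, and $\BQ_2^\times=\pm2^{\BZ}\times(1+4\BZ_2)$. Both claims follow.

(2) Write $z=(\fb\fc^{-1},\xi)$ with $\fb,\fc$ integral and coprime. Then $Nz=1$ forces $\fc=\bar\fb$. If $F\otimes\BQ_2$ is a field, Hilbert's Theorem 90 applies to $\xi$. Otherwise $\xi=(u,u^{-1})=(u,1)/(1,u)$ in $\BQ_2\times\BQ_2$.

(3) Since $p^*\equiv5\pmod8$, the element $(1,p^*)$ generates $\Gamma/\Gamma^2$. If $\fp$ is the prime of $F$ above $p$, then $\fp^2=(p)$, so $(1,p^*)=p^*\cdot(\fp^{-1},1)^2$.
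\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For $d\in D(m)$ put $c_d=(\fd,\sqrt d)\in J$, where $\fd^2=(d)$ and $\sqrt d\in\BQ_2$. Then $\bar c_d=c_d$ and $c_d^2=d$. The class $\hat c_d$ does not depend on the sign of $\sqrt d$. We show that $d\mapsto\hat c_d$ is a bijection from $D(m)$ onto $H$.

(i) \emph{The classes $\hat c_d$ are distinct.} If $c_d/c_e=\alpha\in F^\times$, then $\alpha^2=d/e>0$. Hence $\alpha$ is real, so it is rational, and $d=e$.

(ii) \emph{Every element of $H$ is some $\hat c_d$.} Let $y\in J$ with $y^4\in F^\times$. Then $(Ny)^4\in\BQ^\times$. As $\Gamma$ is torsion-free, Lemma~\ref{lem:J}(1) gives $Ny\in\BQ^\times$. The element $z=y^2/Ny$ therefore satisfies
\[
\hat z=\hat y^2,\qquad Nz=1,\qquad z^2\in F^\times .
\]
By Hilbert's Theorem 90, $z^2=\bar\gamma/\gamma$ with $\gamma\in F^\times$. After scaling $\gamma$ by a rational number, $d=N\gamma$ is a squarefree positive integer. For $w=\gamma z$ we find
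\[
\bar w=\bar\gamma/z=w,\qquad w^2=Nw=d .
\]
The first component of $w$ is an ideal with square $(d)$, so every odd prime factor of $d$ ramifies in $F$. The second component is a square root of $d$ in $\BQ_2$, so $d\equiv1\pmod 8$. Thus $d\in D(m)$, $w=\pm c_d$ and $\hat y^2=\hat c_d$.

(iii) \emph{Every $\hat c_d$ lies in $H$.} Let $d=N\gamma$ with $\gamma\in F^\times$. Then $c_d/\gamma$ has norm $1$, so $c_d/\gamma=y/\bar y=y^2/Ny$ for some $y\in J$. By Lemma~\ref{lem:J}(1),
\begin{equation}\label{eq:cd}
c_d\in F^\times J^2\,\Gamma .
\end{equation}
Now we use the hypothesis on $m$: by Lemma~\ref{lem:J}(3), $\hat c_d$ is a square. As $\hat c_d^2=1$, it lies in $H$.
\end{proof}

\begin{cor}\label{cor:K}
Let $m=p_1\cdots p_t$ be odd, with triple $(\eps,\delta,R)$ and kernel $K$. Then $v\mapsto\prod_{v_i=1}p_i$ is a bijection from $K$ onto $D(m)$. In particular, $\rk_4\CT_2(F)=\dim K$ if $\delta\neq0$.
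\end{cor}

\begin{proof}
Let $v\in\BF_2^t$ and $d=\prod_{v_i=1}p_i$. The congruence $d\equiv1\pmod8$ means that $\eps\cdot v=\delta\cdot v=0$. When it holds, the Hilbert symbol $(d,-m)$ is trivial at every place other than the $p_i$. The entry $R_{ij}$ is the additive value of $(p_j,-m)_{p_i}$; for $j=i$ this follows from $(m,-m)_{p_i}=1$. By Hasse's norm theorem, $d$ is then a norm from $F$ if and only if $Rv=0$.
\end{proof}

\subsection{Equidistribution of the symbols}

\begin{prop}\label{prop:equi}
Fix $t\ge1$. As $x\to\infty$, the triples of the elements of $P_t(x)$ become equidistributed in $\CS_t$.
\end{prop}

We deduce this from an estimate in two variables.

\begin{lem}\label{lem:bil}
Let $p,q$ run over odd primes. As $y\to\infty$, uniformly in $a_p,b_q\in[-1,1]$,
\[
\sum_{pq\le y}a_pb_q\leg qp=o(\Pi_2(y)).
\]
\end{lem}

\begin{proof}
The terms with $p=q$ vanish. Once $p$ and $q$ are fixed modulo $4$, quadratic reciprocity exchanges their roles, so it suffices to treat the terms with $p<q$. Then $p\le y^{1/2}$, and each $p$ occurs in $O(y/(p\log y))$ terms. By Mertens' estimate for $\sum1/p$, the primes $p\le(\log y)^2$ and $p>y^{1/4}$ contribute $O(y\log\log\log y/\log y)$.

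Divide the other primes $p$ into blocks $Z<p\le\min(2Z,y^{1/4})$, where $Z=2^i(\log y)^2<y^{1/4}$ and $i\ge0$. Let $B_Z$ be the contribution of one block. Apply the Cauchy--Schwarz inequality in $q$, and then replace $q$ by an arbitrary positive integer $n$. With $p,l$ running over the block, this gives
\begin{equation}\label{eq:CS}
B_Z^2\le\frac yZ\sum_{n}\Biggl(\sum_{p:\ p<n\le y/p}a_p\leg np\Biggr)^2
\le\frac yZ\sum_{p,l}\Biggl|\sum_{\max(p,l)<n\le y/\max(p,l)}\leg n{pl}\Biggr|.
\end{equation}
For $p=l$ the last inner sum is $O(y/Z)$. For $p\ne l$ it is the sum of a nonprincipal character modulo $pl$ over an interval, so it is $O(Z^2)$, and hence $O(y/Z^2)$. Therefore $B_Z\ll y/\sqrt Z$, and all the blocks together contribute $O(y/\log y)$. Both contributions are $o(\Pi_2(y))$ by \eqref{eq:landau}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equi}]
Let $\psi$ be a nonempty product of distinct symbols among $\leg{-1}{p_i}$, $\leg2{p_i}$ and $\leg{p_j}{p_i}$ $(i<j)$. By orthogonality of characters, it suffices to show that $\sum_{P_t(x)}\psi=o(\Pi_t(x))$. We fix all but $s$ of the primes, call their product $n$, and sum first over the remaining ones.

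If $\psi$ contains a symbol $\leg{p_j}{p_i}$, take $s=2$ and sum over $p_i,p_j$. Every other factor involves at most one of these two primes, so Lemma~\ref{lem:bil} applies with $y=x/n$ and with coefficients vanishing at the fixed primes. Otherwise take $s=1$ and sum over a prime $p_i$ that occurs in $\psi$. Up to sign and at most $t$ terms, we get $\sum_{p\le x/n}\chi(p)$ for a nonprincipal character $\chi$ modulo $8$, and the prime number theorem for progressions modulo $8$ applies.

In either case, for each $\theta>0$ there is $C=C(\theta,t)$ such that the inner sum has absolute value at most $\theta\,\Pi_s(x/n)+C$. Summing over the fixed primes, we obtain
\begin{equation}\label{eq:freeze}
\Bigl|\sum_{P_t(x)}\psi\Bigr|\le\theta\,\Pi_t(x)+C\,\Pi_{t-s}(x)=(\theta+o(1))\,\Pi_t(x).
\end{equation}
Since $\theta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{The density formula}
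The congruence $p_1\cdots p_t\equiv3\pmod4$ means that $\eps\cdot\one=1$. Let $\BP_t$ be the uniform probability measure on the triples in $\CS_t$ with this property. Write $v*w$ for the coordinatewise product in $\BF_2^t$. For a subspace $V$, let $V^{(2)}$ be the span of all $v*w$ with $v,w\in V$. It contains $V$, since $v*v=v$.

\begin{prop}\label{prop:exact}
If $V\subset\BF_2^t$ is a subspace of dimension $k$, then
\[
\BP_t(V\subset K)=\begin{cases}2^{\binom k2-kt-\dim V^{(2)}}&\text{if }\one\notin V^{(2)},\\ 0&\text{if }\one\in V^{(2)}.\end{cases}
\]
\end{prop}

\begin{remark}
We shall see that for most $V$ this equals $2^{-k(t+1)}$, the value for the kernel of a uniformly random $(t+1)\times t$ matrix. This explains the shape of \eqref{eq:main}.
\end{remark}

\begin{proof}
By \eqref{eq:S}, we have $v^TRw+w^TRv=\Omega(v,w)$, where $\Omega$ is the alternating form
\[
\Omega(v,w)=(\eps\cdot v)(\eps\cdot w)+\eps\cdot(v*w).
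\]
Hence $V\subset K$ forces $\delta\perp V$ and $\eps\perp V^{(2)}$. As $\eps\cdot\one=1$, this is impossible if $\one\in V^{(2)}$. Otherwise it has probability $2^{-k-\dim V^{(2)}}$.

Fix such $\eps$ and $\delta$. Then $\Omega$ vanishes on $V\times V$, we have $\Omega(v,\one)=0$ for all $v$, and $V\subset K$ is equivalent to $RV=0$. Choose a basis $v_1,\dots,v_t$ of $\BF_2^t$ such that $v_1,\dots,v_k$ span $V$ and $v_t=\one$, and put $\rho_{ab}=v_a^TRv_b$. The conditions \eqref{eq:S} say that the last row and column of $(\rho_{ab})$ vanish and that $\rho_{ab}+\rho_{ba}=\Omega(v_a,v_b)$. So the entries with $b\le a<t$ are independent and uniform, and they determine the rest. Now $RV=0$ means that the first $k$ columns vanish. The upper left $k\times k$ block is symmetric, so this amounts to the vanishing of $k(t-1)-\binom k2$ independent entries. Multiplying the two probabilities gives the formula.
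\end{proof}

For integers $n,k\ge0$, let $(n)_k=\prod_{i=0}^{k-1}(2^n-2^i)$ be the number of linearly independent $k$-tuples in $\BF_2^n$; in particular $(k)_k=2^{k^2}\eta_k$. We shall use the $q$-binomial theorem at $q=2$ and Euler's identity at $q=1/2$ \cite[Theorem 3.3 and Corollary 2.2]{And76}:
\begin{equation}\label{eq:q}
\sum_{j\ge0}2^{\binom j2}\frac{(n)_j}{(j)_j}\,z^j=\prod_{i=0}^{n-1}(1+2^iz),\qquad
\sum_{j\ge0}\frac{2^{-\binom j2}}{\eta_j}\,z^j=\prod_{i\ge0}(1+2^{-i}z).
\end{equation}

\begin{prop}\label{prop:limit}
As $t\to\infty$, the probability $\BP_t(\dim K=r)$ tends to the right side of \eqref{eq:main}.
\end{prop}

\begin{proof}
Let $M_k(t)$ be the expected value of $(\dim K)_k$. We claim that
\begin{equation}\label{eq:M}
M_k(t)\le2^{\binom k2-k}\quad\text{for all }k,t,\qquad\qquad \lim_{t\to\infty}M_k(t)=2^{-k}.
\end{equation}
There are $2^{kt}$ tuples $(v_1,\dots,v_k)$ in $\BF_2^t$. A dependent tuple contributes nothing to $M_k(t)$. An independent tuple with span $V$ contributes $\BP_t(V\subset K)$, which is at most $2^{\binom k2-kt-k}$ because $\dim V^{(2)}\ge k$. This gives the bound.

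Suppose that every vector of $\BF_2^k$ occurs as a row of the matrix with columns $v_1,\dots,v_k$. Squarefree monomials are linearly independent as functions on $\BF_2^k$, so the vectors $\one$, $v_a$ and $v_a*v_b$ $(a<b)$ are linearly independent. Thus $\one\notin V^{(2)}$ and $\dim V^{(2)}=k+\binom k2$, and the tuple contributes exactly $2^{-kt-k}$. The other tuples form a proportion at most $2^k(1-2^{-k})^t$, which tends to $0$. This proves \eqref{eq:M}.

For $n\ge r$ we have $(n)_{r+j}=2^{rj}(n)_r(n-r)_j$, so the first identity in \eqref{eq:q} gives
\[
\sum_{j\ge0}\frac{(-1)^j2^{\binom j2}\,(n)_{r+j}}{2^{r^2+rj+j^2}\eta_r\eta_j}
=\frac{(n)_r}{(r)_r}\prod_{i=0}^{n-r-1}(1-2^i).
\]
This is $1$ for $n=r$ and $0$ for $n>r$. For $n<r$ every term on the left vanishes. Taking $n=\dim K$ and averaging, we get
\[
\BP_t(\dim K=r)=\sum_{j\ge0}\frac{(-1)^j2^{\binom j2}\,M_{r+j}(t)}{2^{r^2+rj+j^2}\eta_r\eta_j}.
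\]
By \eqref{eq:M} and $\binom{r+j}2=\binom r2+rj+\binom j2$, the $j$-th term has absolute value at most $4^{-j}\eta_\infty^{-2}$ for every $t$. We may therefore pass to the limit term by term, and Euler's identity gives
\[
\lim_{t\to\infty}\BP_t(\dim K=r)
=\frac1{2^{r(r+1)}\eta_r}\sum_{j\ge0}\frac{2^{-\binom j2}}{\eta_j}\bigl(-2^{-r-2}\bigr)^j
=\frac{1}{2^{r(r+1)}\eta_r}\cdot\frac{\eta_\infty}{\eta_{r+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $m\in N_{t;x}$ with $m\equiv3\pmod4$ comes from exactly $t!$ tuples in $P_t(x)$, and these are all the tuples with $\eps\cdot\one=1$. Any other $m\in N_{t;x}$ has $t-1$ odd prime factors. There are at most $2\Pi_{t-1}(x)=o(\Pi_t(x))$ of those, so they may be ignored. Since $\BP_t(\delta=0)=2^{-t}$, Corollary~\ref{cor:K} and Proposition~\ref{prop:equi} give
\[
\limsup_{x\to\infty}\left|\frac{\#T^r_{t;x}}{\#N_{t;x}}-\BP_t(\dim K=r)\right|\le2^{-t}.
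\]
By Proposition~\ref{prop:limit}, \eqref{eq:main} holds with either the upper or the lower limit in $x$. These two limits are equal by Theorem~\ref{thm:inner} below.
\end{proof}

\section{Study of the exceptional fields}\label{sec:exc}

The fields with $\delta=0$ do not affect the value in \eqref{eq:main}. For fixed $t$, however, they have positive density, so they must be examined in order to prove the following.

\begin{thm}\label{thm:inner}
For all $t\ge1$ and $r\ge0$, the ratio $\#T^r_{t;x}/\#N_{t;x}$ converges as $x\to\infty$.
\end{thm}

We show that for these fields the $4$-rank depends on one more linear form on $K$, and that this form is equidistributed. The ring $\BZ[\sqrt2]$ is principal and has a unit of norm $-1$. For each prime $p\equiv\pm1\pmod8$ we may therefore fix $\pi_p\in\BZ[\sqrt2]$ of norm $p^*$; let $\pi_p'$ be its conjugate. A symbol whose denominator is an element or an ideal of $\BZ[\sqrt2]$ is the quadratic residue symbol of that ring. The element $\alpha$ in the next proof is taken from \cite[Theorem 2.4]{LOX}.

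\begin{prop}\label{prop:exc}
Let $m=p_1\cdots p_t\equiv3\pmod4$ with $\delta=0$, and define $\lambda\in\BF_2^t$ by
\begin{equation}\label{eq:lambda}
(-1)^{\lambda_i}=(-1)^{(p_i^*-1)/8}\prod_{j=1}^t\leg{\pi_{p_j}}{\pi'_{p_i}}.
\end{equation}
Then $\rk_4\CT_2(F)=\dim\{v\in K:\lambda\cdot v=0\}$.
\end{prop}

\begin{proof}
Write $\mu=\prod_j\pi_{p_j}=h+g\sqrt2$. Then $h^2-2g^2=-m$, so $g$ and $h$ are coprime. The element $\alpha=h+\sqrt{-m}$ has trace $2h$ and norm $2g^2$. Hence $(\alpha)$ and $(\bar\alpha)$ are coprime in $I$, and $(\alpha)$ is a square in $I$ that is prime to $m$. So $F(\sqrt\alpha)/F$ is unramified outside $2$, and it defines a character $\chi\colon J/F^\times\to\{\pm1\}$. For $u\in\BZ_2^\times$, and for the prime $\fp_i$ of $F$ above $p_i$, we have
\[
\chi(1,u)=(u,N\alpha)_2=(-1)^{(u^2-1)/8},\qquad
\chi(\fp_i,1)=\leg h{p_i}=\leg{2h}{p_i}=\leg{\mu}{\pi'_{p_i}}.
\]
The last equality holds because $\pi'_{p_i}$ divides $2h-\mu$. Thus $\chi(\fp_i,\sqrt{p_i^*})=(-1)^{\lambda_i}$. If $v\in K$ corresponds to $d\in D(m)$, then $d=\prod_{v_i=1}p_i^*$, and so $\chi(c_d)=(-1)^{\lambda\cdot v}$.

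Steps (i) and (ii) in the proof of Theorem~\ref{thm:rank}, and the relation \eqref{eq:cd}, hold for every $m$. The group $\Gamma/\Gamma^2$ is generated by $(1,5)$, and $\chi(1,5)=-1$. By \eqref{eq:cd}, the class $\hat c_d$ is therefore a square if and only if $\chi(c_d)=1$. So $H$ is in bijection with $\{v\in K:\lambda\cdot v=0\}$.
\end{proof}

\begin{lem}\label{lem:bil2}
Let $p,q$ run over primes congruent to $\pm1$ modulo $8$. For each such $p$, let $\sigma_p,\tau_p\in\BZ[\sqrt2]$ have norm $\pm p$. As $y\to\infty$, uniformly in $a_p,b_q\in[-1,1]$,
\[
\sum_{pq\le y,\ p\neq q}a_pb_q\leg{\sigma_p}{\tau_q}=o(\Pi_2(y)).
\]
\end{lem}

\begin{proof}
By quadratic reciprocity in $\BQ(\sqrt2)$ \cite[VI.8.3]{Neu99}, the product $\leg{\sigma_p}{\tau_q}\leg{\tau_q}{\sigma_p}$ depends only on the square classes of $\sigma_p$ and $\tau_q$ at the dyadic and real places. There are finitely many such classes, so it again suffices to treat $p<q$. We follow the proof of Lemma~\ref{lem:bil}, replacing $(\tau_q)$ by an arbitrary odd integral ideal $\fn$ after the Cauchy--Schwarz inequality. The last inner sum in \eqref{eq:CS} becomes the sum of $\leg{\sigma_p\sigma_l}{\fn}$ over the $\fn$ with norm in the same interval. For $p=l$ it is $O(y/Z)$.

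For $p\ne l$ the summand is a nonprincipal narrow ray class character modulo $4\sigma_p\sigma_l$, an element of norm $O(Z^2)$. We use Landau's form of the P\'olya--Vinogradov inequality \cite{Lan18}: in a fixed quadratic field, the sum of such a character, with modulus of norm $f\ge2$, over the ideals of norm at most $X$ is $O((fX)^{1/3}\log^2f)$. The inner sum is thus $O((Zy)^{1/3}\log^2y)$, which is $O(y/Z^2)$ as $Z\le y^{1/4}$. These are the two bounds used in Lemma~\ref{lem:bil}, and the rest of that proof is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
As before, only $m\equiv3\pmod4$ need be counted. Fix a triple $(\eps,\delta,R)$ with $\eps\cdot\one=1$. By Proposition~\ref{prop:equi}, it is enough to show that the $4$-rank has a limiting distribution on the tuples in $P_t(x)$ with this triple. If $\delta\ne0$, the $4$-rank is constant on them. If $\delta=0$, then by Proposition~\ref{prop:exc} it is enough to show that the restriction of $\lambda$ to $K$ is equidistributed in the dual of $K$. This means that, for each nonzero $v\in K$, the sum of $(-1)^{\lambda\cdot v}$ over these tuples is $o(\Pi_t(x))$.

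Since $\eps\cdot v=0$, we have $v\ne\one$. Choose $i,j$ with $v_i=1$ and $v_j=0$, and fix all the primes except $p=p_j$ and $q=p_i$. By \eqref{eq:lambda}, the only factor of $(-1)^{\lambda\cdot v}$ that involves both $p$ and $q$ is $\leg{\pi_p}{\pi_q'}$. Prescribing the triple imposes conditions on $p$ alone, conditions on $q$ alone, and a value $e\in\{\pm1\}$ for $\leg{p^*}q=\leg{\pi_p\pi_p'}{\pi_q'}$. If $n$ is the product of the fixed primes, the sum over $p$ and $q$ therefore has the form
\[
\frac12\sum_{pq\le x/n,\ p\ne q}a_pb_q\left(\leg{\pi_p}{\pi_q'}+e\leg{\pi_p'}{\pi_q'}\right),\qquad a_p,b_q\in\{0,\pm1\}.
\]
Lemma~\ref{lem:bil2} applies to both halves. Summing over the fixed primes as in \eqref{eq:freeze} gives $o(\Pi_t(x))$.
\end{proof}

\end{document}
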